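\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\as}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Diffusion without linearity or a common clock]
{Diffusion determines the recurrent graph without linearity or a common clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare two diffusions through a bijection between their cones of
non-negative functions which preserves the order in both directions and is
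otherwise arbitrary. Let the first diffusion be irreducible and recurrent.
Suppose that, for each initial value, the bijection takes the solution at one
fixed time to a function lying below the corresponding solution of the second
diffusion at some time. We show that the diffusions then agree up to a scaling
of mass and of time, and that the assumed inequality is Jensen's inequality.
This holds for symmetric Markovian semigroups on general measure spaces. For
graphs it determines the edge weights and the measure.

Without recurrence, we show that every such bijection which maps the orbits of
an irreducible diffusion onto the orbits of another diffusion is a multiple of
a unitary operator and intertwines the two up to a constant change of speed.

These results strengthen theorems of Keller / Lenz / Schmidt / Wirth and of
Lenz / Schmidt / Wirth, which assume linearity and exact intertwining.
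\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The spectrum of the Laplacian does not determine a planar domain. This is the
answer of Gordon / Webb / Wolpert \cite{GWW} to the question of Kac
\cite{Kac}. Arendt \cite{Are} found that the answer changes if one keeps track
of the positivity of solutions of the heat equation. He considered two heat
semigroups $(T_t)$ and $(S_t)$ and a linear order isomorphism $U$ with
\begin{equation}\tag{I}\label{I}
UT_t=S_tU\quad\text{for all }t\ge0,
\end{equation}
and proved that the domains are congruent, under a mild regularity condition.
Arendt / Biegert / ter Elst \cite{ABE} extended this to manifolds.

For weighted graphs the problem was treated by Keller / Lenz / Schmidt / Wirth.
Their main result \cite[Theorem~7.1]{KLSW} says that a connected recurrent
graph, together with its measure, is determined by \eqref{I} up to a constant
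factor. Lenz / Schmidt / Wirth \cite[Section~2]{LSW} carried this over to all
irreducible Dirichlet forms: a linear order isomorphism satisfying \eqref{I} is
a multiple of a unitary operator, and in the recurrent case it is a multiple of
a composition operator. Reducible forms were then studied by Dello Schiavo /
Wirth \cite{DW} and by Li / Lin \cite{LL}. In another direction, Arendt /
Kennedy \cite{AK} allowed disjointness preserving operators on Euclidean
domains.

In all these works $U$ is linear, the intertwining relation is an equality, and
the same time appears on both sides. We show that for recurrent diffusions the
three requirements can be dropped simultaneously. We let $U$ be any isomorphism
of partially ordered sets between the positive cones of an $L^p$-space and an
$L^q$-space, fix one time $t_0>0$, and replace \eqref{I} by
\begin{equation}\tag{J}\label{J}
\text{for every $f\ge0$ there is an $s\ge0$ with }\;UT_{t_0}f\le S_sUf.
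\end{equation}
Nothing is assumed about the dependence of $s$ on $f$. Condition \eqref{J} does
have nonlinear solutions: if $S_t=T_t$, then by Jensen's inequality it holds
for $Uf=\phi\circ f$ with $\phi$ convex. Our main result says that there are
essentially no others. More precisely,
\begin{itemize}
\item if $(T_t)$ is irreducible and recurrent, then \eqref{J} holds if and only
if the two diffusions agree up to a scaling of mass and time and $U$ is given
by a convex function (Theorem~\ref{main}),
\item in particular, \eqref{J} determines the edge weights and the measure of a
connected recurrent graph, each up to a constant factor
(Corollary~\ref{graphs}).
\end{itemize}
Examples show that the inequality cannot be reversed, that $t_0$ cannot be
allowed to depend on $f$, and that $S_s$ cannot be replaced by an average over
several times.

Recurrence cannot be dropped either. However, linearity and a common clock are
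superfluous for transient diffusions too, provided that whole orbits are
compared. We prove that
\begin{itemize}
\item an order isomorphism between positive cones of $L^2$-spaces which maps
the orbits of an irreducible diffusion onto the orbits of another diffusion, as
unparametrized sets, is linear, is unitary up to a factor, and satisfies
\eqref{I} after a constant change of speed (Theorem~\ref{orbits}),
\item consequently, the orbits and the order determine connected graphs with
counting measure and complete connected Riemannian manifolds up to scale
(Corollaries~\ref{counting} and~\ref{manifolds}).
\end{itemize}

Two ideas are taken from \cite{KLSW,LSW}: intertwining produces an excessive
function, which recurrence forces to be constant, and for linear $U$ the
operator $U^*U$ is a multiplication commuting with the semigroup. The second
idea is the main tool of those papers, but a nonlinear map has no adjoint. In
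the recurrent case we use instead that \eqref{J} implies a weak majorization in
the sense of Hardy, Littlewood and P\'olya, in which the unknown time no longer
occurs. This already determines the measure and forces convexity, and convexity
provides the regularity needed to linearize \eqref{J}. In the transient case we
show that an order isomorphism which preserves the excessive functions is
linear, unless the space has only two points (Theorem~\ref{excessive}). The
idea that potential theory determines a process up to its clock goes back to
Blumenthal / Getoor / McKean \cite{BGM}.

\smallskip

Section~\ref{Setting} fixes the setting and states the known results that we
use. Section~\ref{Structure} describes order isomorphisms between positive
cones. The majorization argument is given in Section~\ref{Recurrent}, and the
main theorem and its optimality in Section~\ref{Main}. Transient semigroups are
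studied in Section~\ref{Transient}. This leads to the theorem on orbits in
Section~\ref{Orbits} and to its applications in Section~\ref{Special}.
Section~\ref{Reducible} treats reducible semigroups, and the appendix contains
a Hilbert space argument needed for the main theorem.

\section{Graphs and diffusion on measure spaces}\label{Setting}

Our arguments do not depend on discreteness, so we work in the generality of
\cite{LSW}. In this section we recall the relevant notions, following
\cite{FOT,Kaj}, and explain how graphs fit in.

\medskip

A \emph{measure space} $(X,m)$ is always a standard Borel space with a
$\sigma$-finite measure such that $\dim L^2(X,m)\ge2$. The last condition only
excludes a single point. Functions are real valued, sets are measurable, and
relations between them hold up to null sets. Thus $f>0$ means that $f$ is
strictly positive almost everywhere. We write $L^0_+$ for the finite
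non-negative measurable functions and $L^p_+=L^p\cap L^0_+$. Two functions
$f,g\geq 0$ are \emph{disjoint} if $f\wedge g=0$.

\medskip

\textbf{Markovian semigroups.}
A \emph{Markovian semigroup} on $(X,m)$ is a semigroup $T_t=e^{-tL}$, with
$L\ge0$ self-adjoint on $L^2(X,m)$, such that $0\le f\le1$ implies
$0\le T_tf\le1$. The form $Q$ of $L$ is its \emph{Dirichlet form}, and we write
$Q(f)=Q(f,f)$. The semigroup acts as a strongly continuous contraction
semigroup on $L^p$ for $1\le p<\infty$. It also extends to all measurable
functions with values in $[0,\infty]$, in such a way that increasing limits are
preserved. For such functions
\[
T_t1\le1,\qquad \int g\,T_tf\,dm=\int f\,T_tg\,dm,\qquad
\int T_tf\,dm\le\int f\,dm.
\]
Let $T_\infty$ be the orthogonal projection onto $\ker L$. By the spectral
theorem, $T_t$ is injective on $L^2$ for $t<\infty$, and
\begin{equation}\label{continuity}
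[0,\infty]\times L^2\to L^2,\quad (t,f)\mapsto T_tf,\quad\text{is continuous.}
\end{equation}
Fatou's lemma then gives $\int T_\infty f\,dm\le\int f\,dm$ for $f\in L^2_+$.

A set $A$ is \emph{invariant} if $T_t1_{X\setminus A}=0$ on $A$ for all $t>0$.
By symmetry this means that multiplication by $1_A$ commutes with $T_t$, so by
the functional calculus it suffices to check one $t>0$. The semigroup is
\emph{irreducible} if every invariant set is null or conull. In this case
\cite[Theorem~2.9]{Ouh}
\begin{equation}\label{improving}
T_tf>0\quad\text{whenever }0<t<\infty,\ f\ge0,\ f\ne0.
\end{equation}

\medskip

\textbf{Recurrence and transience.}
A function $u\in L^0_+$ is \emph{excessive} if $T_tu\le u$ for all $t>0$. The
excessive functions form a convex cone $\EE$ which contains $1$ and is stable
under minima. Let the semigroup be irreducible. By \eqref{improving}, non-zero
excessive functions are then strictly positive. Moreover
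\cite[Lemma~1.6.4]{FOT}, the semigroup is either \emph{recurrent}, i.e.,
$\int_0^\infty T_tf\,dt=\infty$ for all non-zero $f\in L^1_+$, or
\emph{transient}, i.e., this integral is finite for all $f\in L^1_+$.

In the recurrent case we use the following fact
\cite[Theorem~1 and Proposition~3]{Kaj}.
\begin{itemize}
\item[(R)] All excessive functions are constant, and $T_t1=1$ for $t\geq 0$.
\end{itemize}
In the transient case we use the \emph{extended Dirichlet space} $\HH$, with
positive cone $\HH_+$. It has the following properties, see
\cite[Section~1.5]{FOT} and \cite[Proposition~3 and Corollary~2]{Kaj}.
\begin{itemize}
\item[(T1)] $\HH$ is a Hilbert space of functions containing $D(Q)$, whose
inner product extends $Q$ and is again denoted by $Q$. It embeds continuously
into $L^1(X,\rho m)$ for some function $\rho>0$. In particular,
$\ker L=\{0\}$.
\item[(T2)] If $f\in\HH$, then $|f|\in\HH$ and $Q(|f|)\le Q(f)$. Hence $\HH$ is
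a vector lattice, and $Q(f,g)\le0$ for disjoint $f,g\in\HH_+$.
\item[(T3)] A function $u\in\HH$ is excessive if and only if $Q(u,v)\ge0$ for
all $v\in\HH_+$. An excessive function lying below an element of $\HH$ belongs
to $\HH$.
\end{itemize}
(The inequality in (T3) forces $u\ge0$, as one sees by taking $v=u_-$.)

\medskip

\textbf{Graphs.}
Let $X$ be countable and let $m$ have full support. As in \cite{KLSW}, a
\emph{graph} $(b,c)$ over $(X,m)$ consists of a symmetric function
$b\colon X\times X\to[0,\infty)$ with zero diagonal and summable rows, and a
function $c\colon X\to[0,\infty)$. A Dirichlet form $Q$ on $\ell^2(X,m)$ is
\emph{associated} to the graph if its domain contains the finitely supported
functions and
\[
Q(f)=\frac12\sum_{x,y\in X}b(x,y)(f(x)-f(y))^2+\sum_{x\in X}c(x)f(x)^2,
\qquad f\in D(Q).
\]
The graph is recovered from the form by
\begin{equation}\label{recover}
Q(1_x,1_y)=-b(x,y)\quad(x\ne y),\qquad Q(1_x)=\sum_{y\in X}b(x,y)+c(x).
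\end{equation}
In particular, no edge leaves an invariant set, so connected graphs give
irreducible semigroups. A connected recurrent graph has $c=0$ and exactly one
associated Dirichlet form, whose semigroup is recurrent
\cite[Section~6]{KLSW}.

\section{Structure of order isomorphisms between positive cones}
\label{Structure}

In this section we show that an order isomorphism consists of a relabeling of
the points and a change of scale at each point. For continuous functions,
representations of this kind go back to Kaplansky \cite{Kap}, see also
\cite{LT}. We claim no novelty for the measurable version and prove it for
completeness.

\begin{definition}[Order isomorphism]
Let $p,q\in[1,\infty)$. An \emph{order isomorphism} is a bijection
$U\colon L^p_+(X_1,m_1)\to L^q_+(X_2,m_2)$ such that $f\le g$ if and only if
$Uf\le Ug$.
\end{definition}

The linear order isomorphisms of \cite{Are,KLSW,LSW} restrict to such maps. By
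a \emph{transformation} $\tau\colon X_2\to X_1$ we mean a Borel isomorphism
between conull subsets which preserves null sets in both directions. For graphs
this is just a bijection.

\begin{theorem}\label{structure}
Let $U\colon L^p_+(X_1,m_1)\to L^q_+(X_2,m_2)$ be an order isomorphism. Then
there are a transformation $\tau\colon X_2\to X_1$ and a measurable function
$\Phi\colon X_2\times[0,\infty)\to[0,\infty)$ such that each $\Phi(y,\cdot)$ is
an increasing homeomorphism of $[0,\infty)$ and
\[
Uf(y)=\Phi(y,f(\tau(y))),\qquad f\in L^p_+(X_1,m_1).
\]
\end{theorem}

\begin{proof}
The map $U$ preserves $0$, minima and maxima, and hence disjointness. We have
$\{f>0\}\subseteq\{g>0\}$ if and only if every element of the cone which is
disjoint from $g$ is disjoint from $f$. By $\sigma$-finiteness, every set has
the form $\{f>0\}$. Therefore $\{f>0\}\mapsto\{Uf>0\}$ is a well-defined
isomorphism of the Boolean algebras of Borel sets modulo null sets. On standard
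Borel spaces, every such isomorphism has the form $A\mapsto\tau^{-1}(A)$ for a
transformation $\tau$ \cite[Theorem~15.10]{Kec}. Identifying the spaces via
$\tau$, we may assume that $X_1=X_2=X$ and $\{Uf>0\}=\{f>0\}$.

From $Uf=U(1_Af)\vee U(1_{X\setminus A}f)$ we now obtain
\begin{equation}\label{local}
U(1_Af)=1_AUf,
\end{equation}
and the same holds for $U^{-1}$. For $f\in L^0_+$, choose a countable partition
$(A_n)$ of $X$ with $1_{A_n}f\in L^p(X,m_1)$ and put $Uf=\sum_nU(1_{A_n}f)$. By
\eqref{local} this does not depend on the partition. Extending $U^{-1}$ in the
same way, we see that $U$ becomes a bijection of $L^0_+$ which preserves the
order in both directions and satisfies \eqref{local}. In particular, it
preserves decreasing limits.

For rational $a>0$ let $u_a$ be a Borel version of the image of the constant
function $a$. If $a<a'$ and $u_a=u_{a'}$ on $A$, then $U(a1_A)=U(a'1_A)$, so
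$A$ is null. Hence, for $x$ outside one null set, $u_a(x)$ is strictly
increasing in $a$, and
\[
\Phi(x,r)=\inf\{u_a(x): a>r,\ a\text{ rational}\}
\]
is strictly increasing in $r\geq 0$. Given $f\in L^0_+$, the functions
$f_n=2^{-n}(\lfloor2^nf\rfloor+1)$ have rational values, are strictly larger
than $f$ and decrease to $f$. By \eqref{local},
\[
Uf(x)=\lim_nUf_n(x)=\lim_nu_{f_n(x)}(x)=\Phi(x,f(x)).
\]
Applying this to $f=U^{-1}c$ for rational $c\ge0$, we find that for almost all
$x$ the range of $\Phi(x,\cdot)$ contains all such $c$. A strictly increasing
self-map of $[0,\infty)$ with dense range is a homeomorphism. On the remaining
null set we put $\Phi(x,r)=r$.
\end{proof}

We call $\tau$ the \emph{transformation associated to} $U$. We call $U$
\emph{linear} if $\Phi(y,r)=h(y)r$ for a function $h>0$.

\medskip

\textbf{Convention.} From now on, $T_t=e^{-tL_1}$ and $S_t=e^{-tL_2}$ are
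Markovian semigroups on $(X_1,m_1)$ and $(X_2,m_2)$. Order isomorphisms are
extended to functions with values in $[0,\infty]$ by the formula of the theorem
and $\Phi(y,\infty)=\infty$. In proofs we identify the two spaces via $\tau$.
Then $m_1$ and $m_2$ are equivalent measures on one space $X$, and
$Uf(x)=\Phi(x,f(x))$.

\section{Recurrent semigroups and majorization}\label{Recurrent}

In this section we recover the measure and the shape of $U$ from a family of
integral inequalities. The second semigroup plays no role here. We first need a
version of (R) for a single time.

\begin{lemma}\label{onetime}
Let $(T_t)$ be irreducible and recurrent and let $t_0>0$. Then every
$u\in L^0_+$ with $T_{t_0}u\le u$ is constant.
\end{lemma}

\begin{proof}
Let $c>0$ and $v=u\wedge c$, so that $T_{t_0}v\le v$. The map $t\mapsto T_tv$
is weak$^*$ continuous in $L^\infty$. The weak$^*$ integral
$w=\int_0^{t_0}T_tv\,dt$ satisfies
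\[
w-T_rw=\int_0^rT_t(v-T_{t_0}v)\,dt\ge0,\qquad r>0.
\]
By (R), $w$ is constant and the left hand side vanishes. Dividing by $r$ and
letting $r\to0$ gives $T_{t_0}v=v$. Thus $(c-u)_+=c-v$ is fixed by $T_{t_0}$,
and \eqref{improving} shows that $\{u<c\}$ is null or conull. As $c$ is
arbitrary, $u$ is constant.
\end{proof}

\begin{proposition}[Majorization determines the measure]\label{majorization}
Let $(T_t)$ be irreducible and recurrent, let $t_0>0$, and let
$U\colon L^p_+(X_1,m_1)\to L^q_+(X_2,m_2)$ be an order isomorphism with
associated transformation $\tau$. Assume that
\begin{equation}\label{maj}
\int(UT_{t_0}f-c)_+\,dm_2\le\int(Uf-c)_+\,dm_2
\end{equation}
for all $f\in L^p_+(X_1,m_1)$ and $c>0$. Then there are $\beta>0$ and a convex
increasing homeomorphism $\phi$ of $[0,\infty)$ such that
\[
Uf=\phi\circ f\circ\tau\quad\text{for all $f$}
\qquad\text{and}\qquad m_1=\beta\,m_2\circ\tau^{-1}.
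\]
\end{proposition}

\begin{proof}
Write $P=T_{t_0}$. By monotone convergence, \eqref{maj} holds for all
$f\in L^0_+$.

\smallskip

\emph{Step 1: The scale is the same at all points.} Let $c>0$ be rational and
$f=U^{-1}c$. The right hand side of \eqref{maj} vanishes, so $UPf\le c=Uf$,
that is, $Pf\le f$. By Lemma~\ref{onetime}, $f$ is constant. Hence, for $x$
outside one null set, the inverses of the homeomorphisms $\Phi(x,\cdot)$ all
agree on the positive rationals. It follows that $\Phi(x,\cdot)=\phi$ does not
depend on $x$.

\smallskip

\emph{Step 2: The measures are proportional.} Let $m_2(A)<\infty$ and $k=P1_A$,
so that $0\le k\le1$. We apply \eqref{maj} to $f=a+\epsilon1_A$ and
$c=\phi(a)$. Since $P1=1$, the function $\chi=\phi$ satisfies
\begin{equation}\label{increments}
\int\bigl(\chi(a+\epsilon k)-\chi(a)\bigr)\,dm_2
\le m_2(A)\bigl(\chi(a+\epsilon)-\chi(a)\bigr)
\quad\text{for all }a,\epsilon>0.
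\end{equation}
At this point $\phi$ could be a singular function, so we smooth it. Fix a
probability density $\eta\in C_c^\infty(0,1)$ and put
$\phi_\delta(a)=\int\phi(a+\delta r)\eta(r)\,dr$ for $\delta>0$. This function
is smooth and strictly increasing on $(0,\infty)$. By Tonelli's theorem,
\eqref{increments} also holds for $\chi=\phi_\delta$.

Choose $a>0$ with $\phi_\delta'(a)>0$, divide by $\epsilon$ and let
$\epsilon\to0$. Fatou's lemma gives $\int k\,dm_2\le m_2(A)$. In terms of
$w=dm_2/dm_1$ this reads
\[
\int_APw\,dm_1\le\int_Aw\,dm_1.
\]
As $A$ is an arbitrary set of finite $m_2$-measure, $Pw\le w$. By
Lemma~\ref{onetime}, $w$ equals a constant $1/\beta$.

\smallskip

\emph{Step 3: The scale is convex.} Choose $A$ with $0<m_2(A)<\infty$ and
$m_2(X\setminus A)>0$. By \eqref{improving}, both $k$ and
$1-k=P1_{X\setminus A}$ are strictly positive. Together with Step~2 and $P1=1$
this gives
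\[
\int k^2\,dm_2<\int k\,dm_2=m_2(A).
\]
Fix $a,\delta>0$ and let
$\omega(r)=\phi_\delta(a+r)-\phi_\delta(a)-r\phi_\delta'(a)$. The terms of
first order in \eqref{increments} cancel, and we are left with
$\int\omega(\epsilon k)\,dm_2\le m_2(A)\,\omega(\epsilon)$. We have
$|\omega(r)|\le Cr^2$ on $[0,1]$ for some $C$. Dividing by $\epsilon^2/2$ and
using dominated convergence, we obtain
\[
\phi_\delta''(a)\int k^2\,dm_2\le\phi_\delta''(a)\,m_2(A).
\]
Hence $\phi_\delta''(a)\ge0$. So all $\phi_\delta$ are convex, and so is their
limit $\phi$.
\end{proof}

\section{One inequality determines the recurrent graph}\label{Main}

In this section we prove the main result, specialize it to graphs and examine
its hypotheses. The second semigroup is not assumed to be irreducible,
recurrent or conservative.

\begin{theorem}\label{main}
Let $(T_t)$ be an irreducible recurrent Markovian semigroup on $(X_1,m_1)$ and
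let $(S_t)$ be any Markovian semigroup on $(X_2,m_2)$. Let $p,q\in[1,\infty)$
and $t_0>0$, and let $U\colon L^p_+(X_1,m_1)\to L^q_+(X_2,m_2)$ be an order
isomorphism with associated transformation $\tau$. The following are
equivalent.
\begin{itemize}
\item[(i)] For every $f\in L^p_+(X_1,m_1)$ there is an $s(f)\in[0,\infty)$ with
\[
UT_{t_0}f\le S_{s(f)}Uf.
\]
\item[(ii)] There are $\beta,\gamma>0$ and a convex increasing homeomorphism
$\phi$ of $[0,\infty)$ such that $m_1=\beta\,m_2\circ\tau^{-1}$ and
\[
Uf=\phi\circ f\circ\tau,\qquad (T_tf)\circ\tau=S_{\gamma t}(f\circ\tau)
\]
for all $f\in L^p_+(X_1,m_1)$ and $t\ge0$.
\end{itemize}
If \textup{(i)} holds with $s(f)=s_0$ for all $f$, then \textup{(ii)} holds
with $\gamma=s_0/t_0$.
\end{theorem}

\begin{proof}
(ii)$\Longrightarrow$(i): The function $\phi$ is the supremum of countably many
functions $r\mapsto ar-b$ with $a,b\ge0$. From $af\le\phi(f)+b$ we get
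$aT_tf\le T_t\phi(f)+b$. Thus
$\phi(T_tf)\le T_t\phi(f)=S_{\gamma t}\phi(f)$ for all $t$.

\smallskip

(i)$\Longrightarrow$(ii): Write $P=T_{t_0}$. For $g\ge0$ and $c>0$ we have
$S_sg\le c+S_s(g-c)_+$ and therefore
\[
\int(S_sg-c)_+\,dm_2\le\int S_s(g-c)_+\,dm_2\le\int(g-c)_+\,dm_2.
\]
So (i) implies \eqref{maj}. By Proposition~\ref{majorization}, we have
$m_1=\beta m_2$ and $Uf=\phi(f)$ with $\phi$ convex. In particular, both
semigroups are self-adjoint on $L^2=L^2(X,m_2)$. It remains to compare them.

Let $C$ be the cone of bounded integrable non-negative functions, and let
$\Sigma$ be the closure of the set of all $s(f)$ in the compact space
$[0,\infty]$. We claim that
\begin{equation}\label{pointwise}
\text{for every $v\in C$ there is a $\sigma(v)\in\Sigma$ with }
Pv=S_{\sigma(v)}v.
\end{equation}
Let $v\in C$ and $0<\epsilon\le1$, and put
$g_\epsilon=(\phi(1+\epsilon v)-\phi(1))/\epsilon$. By convexity, $\phi$ has a
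finite right derivative $d\ge\phi(1)>0$ at $1$, and the $g_\epsilon$ are
bounded by a common multiple of $v$. Hence $g_\epsilon\to dv$ in $L^2$ as
$\epsilon\to0$.

Choose sets $A_n$ of finite measure increasing to $X$ and put
$f_n=1_{A_n}+\epsilon v\in L^p_+$. Since
$\phi(f_n)\le\phi(1)+\epsilon g_\epsilon$, (i) gives
\[
\phi(Pf_n)\le\phi(1)+\epsilon S_{s(f_n)}g_\epsilon.
\]
The functions $Pf_n$ increase to $1+\epsilon Pv$, and along a subsequence
$s(f_n)$ converges to some $s_\epsilon\in\Sigma$. By \eqref{continuity}, and
after passing to a further subsequence which converges almost everywhere, we
find
\[
\frac{\phi(1+\epsilon Pv)-\phi(1)}{\epsilon}\le S_{s_\epsilon}g_\epsilon.
\]
Now let $\epsilon\to0$ along a sequence for which $s_\epsilon$ converges to
some $\sigma(v)\in\Sigma$. Using \eqref{continuity} again and dividing by $d$,
we obtain $Pv\le S_{\sigma(v)}v$. On the other hand, $P1=1$ yields
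\[
\int S_{\sigma(v)}v\,dm_2\le\int v\,dm_2=\int Pv\,dm_2<\infty.
\]
This proves \eqref{pointwise}.

Take $v=1_A$ with $0<m_2(A)<\infty$ and $m_2(X\setminus A)>0$. Then $Pv\ne v$
by \eqref{improving}, so $\sigma(v)\ne0$ and $v\notin\ker L_2$. If
$\sigma(v)=\infty$, then $Pv\in C\cap\ker L_2$, and \eqref{pointwise} applied
to $Pv$ gives $P(Pv)=Pv$. This is impossible, as $P$ is injective. Hence
$0<\sigma(v)<\infty$, and Proposition~\ref{synchronization} shows that
$e^{-t_0L_1}=e^{-\sigma(v)L_2}$. By the spectral theorem, $L_1=\gamma L_2$ with
$\gamma=\sigma(v)/t_0$. The final assertion follows from $\sigma(v)\in\Sigma$.
\end{proof}

\begin{corollary}[One inequality determines the recurrent graph]\label{graphs}
Let $(b_1,0)$ be a connected recurrent graph over $(X_1,m_1)$ with at least two
vertices and Laplacian $L_1$. Let $L_2$ be the generator of a Dirichlet form
associated to any graph $(b_2,c_2)$ over $(X_2,m_2)$. Let $t_0>0$ and let
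$U\colon\ell^p_+(X_1,m_1)\to\ell^q_+(X_2,m_2)$ be an order isomorphism such
that for every $f$ there is an $s\ge0$ with $Ue^{-t_0L_1}f\le e^{-sL_2}Uf$.
Then $c_2=0$, and there are $\beta,\gamma>0$ such that the associated bijection
$\tau$ satisfies
\begin{align*}
b_1(\tau(y),\tau(z))&=\beta\gamma\,b_2(y,z),\\
m_1(\tau(y))&=\beta\,m_2(y)
\end{align*}
for all $y,z\in X_2$. If $s=t_0$ can be chosen for all $f$, then $\gamma=1$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, the forms satisfy
$Q_1(f,g)=\beta\gamma\,Q_2(f\circ\tau,g\circ\tau)$. Now apply \eqref{recover}.
\end{proof}

For linear $U$ satisfying \eqref{I}, the corollary reduces to
\cite[Theorem~7.1]{KLSW}, and the theorem reduces to the rigidity result for
recurrent semigroups in \cite[Section~2]{LSW}.

\medskip

\textbf{Remarks.} The following examples show that the theorem is sharp in
several respects.

\smallskip

(a) \emph{The map $U$ need not be linear.} For $S_t=T_t$, condition (ii) is
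satisfied by $Uf=f^{p/q}$ if $p>q$, and by $Uf=f+(f-1)_+$ if $p=q$.

\smallskip

(b) \emph{Recurrence is necessary.} This is known from \cite{KLSW,LSW}. An
irreducible transient semigroup has a non-constant excessive function $h$
\cite[Theorem~1]{Kaj}. The map $Uf=f/h$ intertwines it with the Markovian
semigroup $h^{-1}T_th$ on $L^2(X,h^2m)$. Then (i) holds and (ii) fails.

\smallskip

(c) \emph{The inequality cannot be reversed}, even for linear $U$ and graphs
without killing. On $\Z$ consider the nearest neighbor graphs with
\[
b_1(x,x+1)=m_1(x)=1,\qquad b_2(x,x+1)=2^{2x+1},\quad m_2(x)=4^x.
\]
The first graph is recurrent. The map $Uf(x)=2^{-x}f(x)$ is unitary, and a
direct computation gives $L_2=UL_1U^{-1}+\frac12$. Hence $UT_tf\ge S_tUf$ for
all $t\geq 0$ and $f\ge0$.

\smallskip

(d) \emph{The time $t_0$ must not depend on $f$.} Take any two connected graphs
without killing over the same finite set with counting measure, and let
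$Uf=f^2$. As $t\to\infty$, the function $UT_tf$ tends to the square of the mean
of $f$, while $S_tUf$ tends to the mean of $f^2$. The second number is strictly
larger unless $f$ is constant, in which case $UT_tf=S_tUf$. So for every $f\geq0$
we have $UT_tf\le S_tUf$ for all large $t$.

\smallskip

(e) \emph{The time $s$ must not be random.} Let $L_2$ be the Laplacian of the
path with three vertices, unit weights and counting measure. Then
$L_1=L_2^{1/2}$ is the Laplacian of a triangle with weights $1/\sqrt3$,
$1/\sqrt3$ and $(3-\sqrt3)/6$. By Bochner's subordination formula,
$T_1=\int_0^\infty S_s\,d\mu(s)$ for a probability measure $\mu$.

\section{Transient semigroups and excessive functions}\label{Transient}

A transient semigroup has many excessive functions. In this section we show
that there are enough of them to force linearity of any order isomorphism
preserving them. We begin with one irreducible transient semigroup on $(X,m)$.

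\medskip

Let $\PP=\EE\cap\HH$. By (T1) and (T3), $\PP$ is the dual cone of the closed
convex cone $\HH_+$. If $f$ is orthogonal to $\PP$, then $\pm f\in\HH_+$ by the
bipolar theorem. Hence $\PP-\PP$ is dense in $\HH$. Taking the minimum of $1$
and a non-zero element of $\PP$, we obtain $\psi\in\PP$ with $0<\psi\le1$,
which we fix.

For $A\subseteq X$, let $\NN_A$ be the closed subspace of those elements of
$\HH$ which vanish on $A$, and let $H_A$ be the orthogonal projection onto
$\NN_A^\perp$. Thus $H_Af$ is the unique minimizer of $Q$ among the elements of
$\HH$ which agree with $f$ on $A$. If $f\ge0$, then $|H_Af|$ is also such a
minimizer by (T2), so $H_Af\ge0$.

The next lemma is the classical additivity of reduced functions, compare
\cite[Section~2.3]{FOT}. We prove it in the form needed here.

\begin{lemma}[Reduced functions]\label{reduced}
For $u\in\EE$ and $A\subseteq X$, the set $\{w\in\EE: w\ge u\text{ on }A\}$ has
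a least element $R_Au$. The map $R_A$ is additive and positively homogeneous on
$\EE$, and it agrees with $H_A$ on $\PP$.
\end{lemma}

\begin{proof}
First let $u\in\PP$, and let $w$ minimize $Q$ on the closed convex set
$K=\{f\in\HH:f\ge u\text{ on }A\}$. Since $K+\HH_+\subseteq K$, (T3) gives
$w\in\PP$. Let $w'\in\EE$ with $w'\ge u$ on $A$. Then $w\wedge w'\in\PP\cap K$
by (T3), and $z=w-w\wedge w'\in\HH_+$ satisfies
\[
Q(w)=Q(w\wedge w')+2Q(w\wedge w',z)+Q(z)\ge Q(w)+Q(z).
\]
So $z=0$, that is, $w\le w'$. Hence $w=R_Au$. The choice $w'=u$ shows that
$w=u$ on $A$, and therefore $w=H_Au$.

Now let $u\in\EE$, and let $(u_n)$ be any sequence in $\PP$ increasing to $u$,
for instance $u_n=u\wedge n\psi$. The functions $R_Au_n\le u$ increase to an
excessive function. It equals $u$ on $A$ and lies below every $w'\in\EE$ with
$w'\ge u$ on $A$. Thus $R_Au=\lim_nH_Au_n$, and the remaining assertions follow
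from the linearity of $H_A$.
\end{proof}

In probabilistic terms, the following lemma says that some hitting distribution
is not a point mass. Its proof relies on the symmetry of $Q$.

\begin{lemma}\label{branching}
If $\dim L^2(X,m)\ge3$, then there are $A\subseteq X$ and $g\in\PP-\PP$ such
that $H_A(g_+)$ and $H_A(g_-)$ are not disjoint.
\end{lemma}

\begin{proof}
Assume the contrary. Then $|H_Ag|=H_A|g|$ for all $A$ and all $g\in\PP-\PP$. If
$g_n\to g$ in $\HH$, then $|g_n|\to|g|$ weakly in $\HH$, because this sequence
is bounded in $\HH$ and converges in $L^1(X,\rho m)$. By density, the identity
therefore holds for all $g\in\HH$. So every $H_A$ maps disjoint elements of
$\HH_+$ to disjoint elements.

\smallskip

\emph{Step 1: Any two disjoint non-zero $g_1,g_2\in\HH_+$ satisfy
$Q(g_1,g_2)<0$.} After scaling, we may assume that the sets $A_i=\{g_i\ge1\}$
have positive measure. Let $A=A_1\cup A_2$ and $u=H_{A_1}\psi$. By
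Lemma~\ref{reduced}, $u$ is excessive and $0<u\le1$. The functions
$k_i=H_A(u\wedge g_i)$ are disjoint, and $k_i=u1_{A_i}$ on $A$. Since
$\NN_A\subseteq\NN_{A_1}$, we have $k_1+k_2=H_Au=u$. Moreover, $k_2$ is a
non-zero element of $\NN_{A_1}$. Thus $Q(u,k_2)=0$, and so
\[
Q(k_1,k_2)=-Q(k_2)<0.
\]
Put $e_i=k_i\wedge g_i$ and $z_i=k_i-e_i$. The functions $z_1,z_2$ are
non-negative and disjoint. They belong to $\NN_A$ and are therefore orthogonal
to $k_1$ and $k_2$. By (T2),
\[
Q(e_1,e_2)=Q(k_1,k_2)+Q(z_1,z_2)<0.
\]
Using (T2) once more, we conclude that
\[
Q(g_1,g_2)=Q(e_1,e_2)+Q(g_1-e_1,e_2)+Q(g_1,g_2-e_2)<0.
\]

\smallskip

\emph{Step 2: There are pairwise disjoint non-zero $g_1,g_2,g_3\in\HH_+$.}
Choose disjoint sets $B_1,B_2,B_3$ of finite positive measure. As $D(Q)$ is
dense in $L^2$, there is an $f\in D(Q)$ with
\[
\Bigl\|f-\sum_{j=1}^32j\psi1_{B_j}\Bigr\|_2<\min_j\|\psi1_{B_j}\|_2.
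\]
Then $g_j=(\psi-|f-2j\psi|)_+$ does not vanish identically on $B_j$, and the
sets $\{g_j>0\}=\{|f/\psi-2j|<1\}$ are pairwise disjoint.

\smallskip

\emph{Step 3: Contradiction.} With the functions of Step~2, let $A=\{g_3=0\}$
and $k_i=H_Ag_i$ for $i=1,2$. Then $k_1,k_2$ are disjoint and non-zero. Since
$g_3\in\NN_A$, we have $Q(k_2,g_3)=0$, so $v=k_2\wedge g_3\ne0$ by Step~1. But
$v$ is disjoint from $k_1$, and $v\in\NN_A$ gives $Q(k_1,v)=0$. This
contradicts Step~1.
\end{proof}

\begin{theorem}[Excessive functions force linearity]\label{excessive}
Let $(T_t)$ and $(S_t)$ be irreducible and transient, with cones of excessive
functions $\EE_1$ and $\EE_2$, and assume $\dim L^2(X_1,m_1)\ge3$. Then every
order isomorphism $U$ with $U\EE_1=\EE_2$ is linear.
\end{theorem}

\begin{proof}
Let $R_A^1$ and $R_A^2$ be the maps of Lemma~\ref{reduced} for the two
semigroups. The symbols $\PP$ and $H_A$ refer to $(T_t)$. Both $U$ and $U^{-1}$
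preserve the order and the relation ``$w\ge u$ on $A$''. Hence, for every $A$,
\begin{equation}\label{commute}
UR_A^1u=R_A^2Uu,\qquad u\in\EE_1.
\end{equation}

Take $A$ and $g=v_1-v_2$ with $v_1,v_2\in\PP$ as in Lemma~\ref{branching}. Then
$A$ has positive measure and $v_1,v_2\ne0$, so $v_0=v_1\wedge v_2\in\PP$ is
strictly positive. Put $r_0=H_Av_0$ and $r_\pm=H_A(g_\pm)$. Being excessive and
non-zero, $r_0$ is strictly positive. The set $B=\{r_+\wedge r_->0\}$ has
positive measure. For $\lambda>0$ and $0\le a,b\le\lambda/2$, the function
\[
u_{a,b}=\lambda v_0+ag_++bg_-=(\lambda-a-b)v_0+av_1+bv_2
\]
belongs to $\PP$. At each point one of $g_+$ and $g_-$ vanishes, so
\[
Uu_{a,b}+Uu_{0,0}=Uu_{a,0}+Uu_{0,b}.
\]
All four terms lie in $\EE_2$. We apply the additive map $R_A^2$ and use
\eqref{commute} to get
\[
U(\lambda r_0+ar_++br_-)+U(\lambda r_0)
=U(\lambda r_0+ar_+)+U(\lambda r_0+br_-).
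\]
Outside one null set, this holds pointwise for all rational parameters, and
then by continuity for all parameters. Fix such a point $x\in B$, and let
$F=\Phi(x,\cdot)$ and $\kappa=(r_+\wedge r_-)(x)/(2r_0(x))$. The choice
$\lambda=z/r_0(x)$, $a=\delta/r_+(x)$, $b=\delta/r_-(x)$ gives
\[
F(z+2\delta)+F(z)=2F(z+\delta),\qquad z>0,\quad 0\le\delta\le\kappa z.
\]
So the continuous function $F$ is affine on each interval $[z,(1+2\kappa)z]$,
and hence on $(0,\infty)$. Since $F(0)=0$, it is linear.

It remains to pass from $B$ to $X$. For constant $\lambda>0$, the excessive
functions $U\lambda$ and $\lambda U1$ agree on $B$, so they have the same image
under $R_B^2$. With $e=R_B^11>0$ we obtain from \eqref{commute}
\[
U(\lambda e)=R_B^2U\lambda=\lambda R_B^2U1=\lambda Ue.
\]
Letting $\lambda$ run through the positive rationals, we see that
$\Phi(x,\cdot)$ is linear for almost all $x\in X$.
\end{proof}

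\section{Orbits determine the diffusion}\label{Orbits}

In this section we combine the recurrent and the transient case. The
\emph{orbit} of $f$ under $(T_t)$ is the set $\{T_tf:0\le t<\infty\}$.

\begin{definition}[Orbit equivalence]
An order isomorphism $U\colon L^2_+(X_1,m_1)\to L^2_+(X_2,m_2)$ is an
\emph{orbit equivalence} if, for every $f\in L^2_+(X_1,m_1)$, it maps the orbit
of $f$ under $(T_t)$ onto the orbit of $Uf$ under $(S_t)$.
\end{definition}

\begin{theorem}\label{orbits}
Let $(T_t)$ be an irreducible Markovian semigroup, let $(S_t)$ be any Markovian
semigroup, and let $U$ be an orbit equivalence between them. Then $U$ is
linear, and there are $\beta,\gamma>0$ such that $\sqrt\beta\,U$ extends to a
unitary operator and
\[
UT_t=S_{\gamma t}U\quad\text{for all }t\ge0.
\]
\end{theorem}

\begin{proof}
Let $A$ be invariant under $(S_t)$ and of positive measure, and let
$f\in L^2_+(X,m_1)$ be non-zero and vanish outside $A$. The function $UT_1f$ is
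strictly positive. It lies on the orbit of $Uf$ and so vanishes outside $A$.
Thus $(S_t)$ is irreducible. As $U^{-1}$ is also an orbit equivalence, the
hypotheses are symmetric in the two semigroups.

Suppose that one of them is recurrent. By Theorem~\ref{main} the other is
recurrent as well. Applying that theorem to $U$ and to $U^{-1}$, we find that
$\phi$ and $\phi^{-1}$ are both convex. So $\phi$ is linear, and all assertions
follow from Theorem~\ref{main}\,(ii).

From now on, let both semigroups be transient. Then $L_1$ and $L_2$ are
injective, and no $T_t$ with $t>0$ fixes a non-zero element of $L^2$. For
$g\ne0$, the function $N_g(s)=\|S_sg\|^2$ is a homeomorphism from $[0,\infty)$
onto $(0,\|g\|^2]$, and it is smooth with strictly negative derivative on
$(0,\infty)$.

\smallskip

\emph{Step 1: Linearity if $\dim L^2\ge3$.} By monotone convergence, a function
$u\in L^0_+$ is excessive if and only if the set $\{f\in L^2_+:f\le u\}$
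contains the orbit of each of its elements. The map $U$ takes this set onto the
corresponding set for $Uu$. Hence $U\EE_1=\EE_2$, and Theorem~\ref{excessive}
applies.

\smallskip

\emph{Step 2: Linearity if $\dim L^2=2$.} We may assume $X=\{x,y\}$. For $r>0$
let $f=r1_x$, $\xi_t=r-T_tf(x)$ and $\eta_t=T_tf(y)$. These smooth functions of
$t$ vanish at $0$. Their derivatives at $0$ are $r(L_11_x)(x)$ and
$-r(L_11_x)(y)$, which are strictly positive by transience and irreducibility.
So $\eta_t/\xi_t$ tends to a constant $\kappa_1>0$ independent of $r$ as
$t\to0$. Let $\kappa_2>0$ be the corresponding constant for $(S_t)$. We have
$Uf=\Phi(x,r)1_x$ and $UT_tf=S_{s(t)}Uf$, where
$s(t)=N_{Uf}^{-1}(\|UT_tf\|^2)$ is positive for $t>0$ and tends to $0$ as
$t\to0$. Therefore
\[
\frac{\Phi(y,\eta_t)}{\eta_t}\cdot
\left(\frac{\Phi(x,r)-\Phi(x,r-\xi_t)}{\xi_t}\right)^{-1}
\longrightarrow\frac{\kappa_2}{\kappa_1},\qquad t\to0.
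\]
By Lebesgue's theorem, the monotone function $\Phi(x,\cdot)$ has a finite
derivative at some $r>0$. Using this $r$, we see that $\Phi(y,\cdot)$ has a
finite right derivative $d$ at $0$. Using an arbitrary $r$, we then see that
$\Phi(x,\cdot)$ has the left derivative $d\kappa_1/\kappa_2$ at every $r>0$. A
continuous function with constant left derivative is affine. So $\Phi(x,\cdot)$
is linear, and the same argument applies to $y$.

\smallskip

\emph{Step 3: The clocks are proportional.} Now $U$ is multiplication by a
function $h>0$. It extends to a linear bijection between the $L^2$-spaces,
which is bounded with bounded inverse by the closed graph theorem. Put
$V_t=UT_tU^{-1}$. For non-zero $g\in L^2_+(X,m_2)$ we have
\[
V_tg=S_{s_g(t)}g\quad\text{with}\quad s_g(t)=N_g^{-1}(\|V_tg\|^2).
\]
The function $s_g$ is continuous with $s_g(0)=0$, and it is positive and
differentiable for $t>0$. Thus $V_tg\in D(L_2)$ and
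\[
\frac{d}{dt}V_tg=-s_g'(t)\,L_2V_tg,\qquad t>0.
\]
The left hand side is additive in $g$, and $L_2V_t$ is linear and injective.
For linearly independent $g,k\ge0$ this forces $s_g'=s_{g+k}'=s_k'$. For
proportional $g$ and $k$ we clearly have $s_g=s_k$. So $s=s_g$ does not depend
on $g$, and $V_t=S_{s(t)}$. By the semigroup law $s$ is additive, and hence
$s(t)=\gamma t$ with $\gamma>0$.

\smallskip

\emph{Step 4: Unitarity.} We can now argue as in \cite{KLSW,LSW}. Taking
adjoints in $UT_t=S_{\gamma t}U$ shows that $U^*U$ commutes with $T_t$. This
operator is multiplication by $h^2\,dm_2/dm_1$. The sublevel sets of this
function are therefore invariant, so it equals a constant $1/\beta$.
\end{proof}

\textbf{Remark.} After this theorem, the results of \cite{KLSW,LSW} on linear
intertwining order isomorphisms apply to orbit equivalences of irreducible
semigroups, with $(S_{\gamma t})$ in place of $(S_t)$. As Remark~(b) in
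Section~\ref{Main} shows, $h$ need not be constant in the transient case.

\section{Two situations with a canonical measure}\label{Special}

In this section we record two cases in which Theorem~\ref{orbits} determines
the geometry with no assumption of recurrence.

\medskip

\textbf{Graphs with counting measure.} The following extends
\cite[Theorem~9.1]{KLSW}.

\begin{corollary}\label{counting}
For $i=1,2$, consider a Dirichlet form $Q_i$ associated to a graph $(b_i,c_i)$
over $X_i$ with counting measure, where $(b_1,c_1)$ is connected and has at
least two vertices. If there is an orbit equivalence between the semigroups,
then its associated bijection $\tau$ satisfies
\[
b_1(\tau(y),\tau(z))=\gamma\,b_2(y,z),\qquad c_1(\tau(y))=\gamma\,c_2(y)
\]
for some $\gamma>0$ and all $y,z\in X_2$.
\end{corollary}

\begin{proof}
By Theorem~\ref{orbits}, we have $Uf=h\cdot(f\circ\tau)$ with $\beta h^2=1$.
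Hence $Q_1(f,g)=\gamma\,Q_2(f\circ\tau,g\circ\tau)$, and \eqref{recover}
applies.
\end{proof}

\textbf{Riemannian manifolds.} By \cite[Corollary~1.2]{ABE}, two complete
connected Riemannian manifolds are isometric if their heat semigroups on $L^2$
are intertwined by a linear order isomorphism.

\begin{corollary}\label{manifolds}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be complete connected Riemannian manifolds of
positive dimension. If there is an orbit equivalence between their heat
semigroups, then $(M_1,g_1)$ is isometric to $(M_2,g_2/\gamma)$ for some
$\gamma>0$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{orbits} and the quoted result, noting that $(S_{\gamma t})$
is the heat semigroup of $g_2/\gamma$.
\end{proof}

\section{Remark on the reducible case}\label{Reducible}

If the intertwining relation holds exactly at one time, then linearity is
automatic even without irreducibility. We say that a semigroup has \emph{no
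isolated part} if there is no set of positive measure all of whose subsets are
invariant. For a graph this means that every vertex has a neighbor.

\begin{theorem}\label{reducible}
Let $(T_t)$ have no isolated part, and let
$U\colon L^2_+(X_1,m_1)\to L^2_+(X_2,m_2)$ be an order isomorphism with
$UT_{t_0}=S_{t_0}U$ for one $t_0>0$. Then $U$ is linear and satisfies
\eqref{I}. Moreover, $U=WM$, where $W$ is a unitary order isomorphism
satisfying \eqref{I} and $M$ is a multiplication operator commuting with
$(T_t)$.
\end{theorem}

\begin{proof}
By monotone convergence, the relation $UT_{t_0}=S_{t_0}U$ extends to bounded
non-negative functions. Let $Y$ be the measurable set of those $x$ for which
$\Phi(x,\cdot)$ is not linear. Let $A\subseteq Y$, $k=T_{t_0}1_A$ and
$k'=T_{t_0}1_{X\setminus A}$. For $a,b\ge0$ we have
$U(a1_A+b1_{X\setminus A})=U(a1_A)+U(b1_{X\setminus A})$, and applying
$S_{t_0}$ gives
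\[
U(ak+bk')=U(ak)+U(bk').
\]
Using rational $a,b$ and continuity, we see that $\Phi(x,\cdot)$ is additive,
hence linear, for almost all $x$ with $k(x)k'(x)>0$. So $kk'=0$ on $A$. If
$B\subseteq A\cap\{k=0\}$ has finite $m_1$-measure, then
$\|T_{t_0/2}1_B\|^2\le\int_Bk\,dm_1=0$, so $B$ is null. Thus $k>0$ and $k'=0$
on $A$, that is, $A$ is invariant. By assumption $Y$ is null, and $U$ is
linear.

As before, $U$ extends to a bounded operator with bounded inverse.
Approximating $\lambda\mapsto\lambda^{t/t_0}$ uniformly on $[0,1]$ by
polynomials, we obtain \eqref{I}. So the multiplication operator
$M=(U^*U)^{1/2}$ commutes with $(T_t)$, and $W=UM^{-1}$ has the stated
properties.
\end{proof}

\textbf{Remark.} The assumption on $(T_t)$ cannot be omitted, since the scale
at an isolated vertex without killing can be changed arbitrarily. For
quasi-regular forms, the unitary factor $W$ is described in \cite{DW,LL}. For
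linear $U$, a factorization of this type was obtained in \cite[Section~4]{LL}
under an absolute continuity condition on the transition function.

\appendix

\section{A proposition on synchronization}

Here we show that a self-adjoint operator which moves each vector of a cone
along its orbit moves all vectors by the same time.

\begin{proposition}\label{synchronization}
Let $L\ge0$ be self-adjoint on a real Hilbert space, let $S_s=e^{-sL}$, and let
$S_\infty$ be the orthogonal projection onto $\ker L$. Let $P$ be bounded and
self-adjoint, and let $C$ be a convex cone with dense linear span. Assume that
for every $w\in C$ there is a $\sigma(w)\in[0,\infty]$ with
$Pw=S_{\sigma(w)}w$. If $v\in C\setminus\ker L$ satisfies
$0<\sigma(v)<\infty$, then $P=S_{\sigma(v)}$.
\end{proposition}

\begin{proof}
Fix $w\in C$. For $\epsilon\ge0$ put
\[
v_\epsilon=v+\epsilon w,\qquad \sigma_\epsilon=\sigma(v_\epsilon),\qquad
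F_\epsilon(s)=\as{S_sv,v_\epsilon}.
\]
As $P$ and $S_s$ are self-adjoint,
\begin{equation}\label{twotimes}
F_\epsilon(\sigma_\epsilon)=\as{v,Pv_\epsilon}=\as{Pv,v_\epsilon}
=F_\epsilon(\sigma_0).
\end{equation}
The function $F_0$ is continuous on $[0,\infty]$. Since $v\notin\ker L$, the
spectral theorem gives $F_0'(s)=-\as{LS_sv,v}<0$ for $0<s<\infty$. So $F_0$ is
a homeomorphism of $[0,\infty]$ onto its range. We have $F_\epsilon\to F_0$
uniformly as $\epsilon\to0$. Hence \eqref{twotimes} yields
$F_0(\sigma_\epsilon)\to F_0(\sigma_0)$, and so $\sigma_\epsilon\to\sigma_0$.

On $I=[\sigma_0/2,2\sigma_0]$, the derivatives
$F_\epsilon'(s)=F_0'(s)-\epsilon\as{LS_sv,w}$ converge uniformly to $F_0'$.
Thus, for small $\epsilon>0$, the function $F_\epsilon$ is injective on $I$ and
$\sigma_\epsilon\in I$. Then \eqref{twotimes} gives
$\sigma_\epsilon=\sigma_0$, that is,
$P(v+\epsilon w)=S_{\sigma_0}(v+\epsilon w)$. It follows that
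$Pw=S_{\sigma_0}w$. Since $C$ has dense linear span, $P=S_{\sigma_0}$.
\end{proof}

\end{document}
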